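# The witness–query tradeoff for QMA approximate counting

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the tradeoff between witness length $m$ and query count $T$ for QMA protocols that distinguish $|x|\ge(1+\varepsilon)w$ from $|x|\le w$, where $x\subseteq[N]$. Our bounds are tight up to constant factors in $m$ and $T$, for every $\varepsilon\le1$ with $(1+\varepsilon)w\le N/2$. For $\varepsilon=1$, the optimal witness length is $\Theta(w\log(N/(wT^2)))$, where the previous lower bound was $\Omega(w)$. At the other extreme, Majority and Parity have QMA query complexity $\Theta(N^{2/3})$. The standard polynomial method for QMA cannot prove bounds above $\sqrt N$. We use instead an adversary operator built from the honest witnesses.

## 1. Introduction

For integers $0\le w<k\le N$, the problem $\mathrm{Count}(N,w,k)$ gives a membership oracle for $x\subseteq[N]$. The yes-inputs have $|x|\ge k$ and the no-inputs have $|x|\le w$. Write $\Delta=k-w$.

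Let $T_m$ be the least number of queries made by a QMA verifier with an $m$-qubit witness, completeness $2/3$ and soundness $1/3$. The QMA query complexity is $\min_m(m+T_m)$. Throughout, $c$ and $C$ denote positive absolute constants.

### Previous results

* For $k=2w$, Kretschmer [1] proved $mT=\Omega(\min\{\sqrt w,\sqrt{N/w}\})$.
* Aaronson, Kothari, Kretschmer and Thaler [2] improved this to: $m=\Omega(w)$ or $T=\Omega(\sqrt{N/w})$. This leaves a logarithmic gap in the witness length.
* Nirkhe [3] recently gave another proof, in the form: $m\ge w+1$ or $T=\Omega\big(\sqrt{N/k}\,/(1+\log\frac{k}{w+1})\big)$. This bound says nothing for $m>w$, and for $k\le 2w$ it gains nothing as $\Delta$ shrinks.
* Without a witness, $T_0=\Theta(\sqrt{Nk}/\Delta)$ for $k\le N/2$, by Nayak and Wu [4] and Brassard, Høyer, Mosca and Tapp [5].
* For Parity, Dall'Agnol, Gur, Roy Moulik and Thaler [6] gave a protocol with $T=O(N/\sqrt m)$, and so total cost $O(N^{2/3})$. They also credit it to unpublished work of Cosentino, Kothari and Watrous. The known lower bound, from threshold degree, is $(m+1)T=\Omega(N)$, which gives total cost $\Omega(\sqrt N)$.

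The QMA lower bounds above, like those in [8, 9], amplify the verifier [7] and then guess the witness. This yields a polynomial whose degree bound is of order at least $(m+1)T$. Every function on the cube has degree at most $N$, so this route cannot prove $m+T=\omega(\sqrt N)$.

### New results

**Theorem 1 (the full tradeoff).** Let $1\le\Delta\le w$ and $k=w+\Delta\le N/2$. Put

$$F_a(m)=\sqrt{\frac k\Delta}+2^{-am/k}\sqrt{\frac{Nk}{\Delta\,(\Delta+\min\{m,k\})}}.$$

Then for every $m\ge0$,

$$c\,F_4(m)\le T_m\le C\,F_{1/2}(m).$$

The upper bound uses classical witnesses.

Since $F_{1/2}(8m)\le F_4(m)$, the two bounds agree up to constant factors in the two resources. With $\Delta=\varepsilon w$ there are three regimes.

| Witness length | Order of $T_m$ |
|---|---|
| $m\le\varepsilon w$ | $\varepsilon^{-1}\sqrt{N/w}$ (the witness does not help) |
| $\varepsilon w\le m\le w$ | $\sqrt{N/(\varepsilon m)}$ |
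| $m\ge w$ | $\varepsilon^{-1/2}\big(1+2^{-\Theta(m/w)}\sqrt{N/w}\big)$ |

For the problem studied in [1, 2], we also obtain the leading constant.

**Theorem 2.** For all $0\le w<k\le N$,

$$T_m\ge\frac1{100}\cdot\frac{\sqrt{(w+1)N}}{k}\cdot2^{-m/(2(w+1))}.\tag{1}$$

In particular, let $k=2w$ and suppose $L=\log_2\frac{N}{wT^2}\ge1$. Every $T$-query verifier needs

$$m\ge(w+1)(L-16).$$

Conversely, $O(wL)$ bits suffice if $T\ge C$, and $(w+1)(L+\log_2L+O(1))$ bits suffice if $T\ge C\sqrt L$.

For $k\gg w$, which is outside the range of Theorem 1, the bound of [3] can be stronger than (1).

**Theorem 3.** For Majority and for Parity on $N$ bits, $T_m=\Theta(N/\sqrt{m+1})$ for all $0\le m\le N$. Both functions therefore have QMA query complexity $\Theta(N^{2/3})$.

To my knowledge, no explicit function was previously known to have QMA query complexity $\omega(\sqrt N)$.

### Method

We start from a commutator form of the adversary method [10, 11]. It asks for an operator that sends a superposition of yes-inputs to no-inputs and almost commutes with every query. That superposition is entangled with the witnesses, so we build the operator from their Gram matrix. The witness length enters only through the rank of this matrix.

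To lose a factor $\sqrt m$ rather than $m$, we pass to an operator logarithm or a small operator power. This step was suggested by the $\sqrt{\log n}$ losses in Johnson–Lindenstrauss extension [14] and in the Arora–Rao–Vazirani theorem [15]. Neither result is used.

We use the following standard facts about positive definite matrices [13].

* The functions $\ln t$ and $t^\tau$, for $0\le\tau\le1$, are operator monotone.
* For an isometry $V$, we have $\ln(V^*KV)\succeq V^*(\ln K)V$.
* For a differentiable family $A=A_\theta$, we have $(\ln A)'=\int_0^\infty(A+t)^{-1}A'(A+t)^{-1}dt$.

## 2. Tools

We use phase queries $O_z|i,b\rangle=(-1)^{b\cdot[i\in z]}|i,b\rangle$. Fix a $T$-query verifier for which every $k$-set is a yes-input. Let $M_z$ be its acceptance operator on $\mathbb C^{2^m}$ for input $z$. For each $k$-set $x$, choose a unit eigenvector $\psi_x$ of $M_x$ with eigenvalue at least $2/3$.

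Let $\mathcal H=\operatorname{span}\{|x\rangle:|x|=k\}$ and $D=\binom Nk$. Put

$$\Psi=D^{-1/2}\sum_{|x|=k}|x\rangle\otimes\psi_x .$$

The reduced state $\rho$ of $\Psi$ on $\mathcal H$ has rank at most $2^m$. Its entries are $\rho_{xy}=\langle\bar\psi_x,\bar\psi_y\rangle/D$, where the bar denotes complex conjugation.

A *labelled space* is a Hilbert space $\mathcal K=\bigoplus_{z\subseteq[N]}\mathcal K_z$. The operator $Z_i$ acts on $\mathcal K_z$ as $(-1)^{[i\in z]}$. The space $\mathcal H$ is labelled by $x$, and tensoring with an auxiliary space does not change labels. For a bounded operator $\Gamma:\mathcal H\to\mathcal K$, define

$$\operatorname{Lip}(\Gamma)=\max_i\|Z_i\Gamma Z_i-\Gamma\|.$$

When applied to $\Psi$, such operators always act as the identity on the witness register. The vectors $\bar\psi_x$ used below live in a separate auxiliary register.

**Lemma 4 (adversary bound).** Let $Q$ project onto a sum of spaces $\mathcal K_z$ whose labels $z$ are no-inputs. Then

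$$\|Q\Gamma\Psi\|\le6T\operatorname{Lip}(\Gamma).$$

*Proof.* On any labelled space tensored with the witness register, let $M$ act as $M_z$ on label $z$. The query controlled by the label is $\bigoplus_{i,b}Z_i^b$, and its commutator with $\Gamma$ has norm at most $\operatorname{Lip}(\Gamma)$. The operator $M$ is a product of $2T$ such queries and of contractions that commute with $\Gamma$. Hence $\|\Gamma M-M\Gamma\|\le2T\operatorname{Lip}(\Gamma)$.

Let $P$ project onto $\operatorname{span}\{|x\rangle\otimes\psi_x\}$, and let $X=Q\Gamma P$. Both $P$ and $Q$ commute with $M$. Also $M\succeq2/3$ on the range of $P$, and $0\preceq M\preceq1/3$ on the range of $Q$. Therefore

$$\tfrac23\|X\|-\tfrac13\|X\|\le\|XM\|-\|MX\|\le\|Q(\Gamma M-M\Gamma)P\|\le2T\operatorname{Lip}(\Gamma).$$

Since $P\Psi=\Psi$, the lemma follows. ∎

**Lemma 5 (rank).** Let $\omega$ be a density matrix of rank at most $2^m$. Let $K\succ0$ satisfy $K\succeq b\,\omega$, with $b>0$. Then

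$$\operatorname{tr}(\omega K^{-1})\le2^m/b\qquad\text{and}\qquad\operatorname{tr}(\omega\ln K)\ge\ln b-m\ln2.$$

*Proof.* The matrix $K^{-1/2}\omega K^{-1/2}$ has norm at most $1/b$ and rank at most $2^m$. This gives the first bound. The second follows by the scalar Jensen inequality. ∎

The next lemma turns an injective map into an isometry, with no dependence on its condition number.

**Lemma 6 (normalization).** Let $\mathcal K$ be a finite-dimensional labelled space and let $W:\mathcal H\to\mathcal K$ be injective. Suppose that for every $i$ we have $Z_iWZ_i-W=E_iW$ with $\|E_i\|\le\eta$. Define $\Gamma_W:\mathcal H\to L^2((0,\infty);\mathcal K)$ by

$$(\Gamma_W\phi)(t)=W(W^*W+t)^{-1}\phi .$$

Then $\Gamma_W$ is an isometry and $\operatorname{Lip}(\Gamma_W)\le2\eta$. For every operator $B$ on $\mathcal K$,

$$\Gamma_W^*B\,\Gamma_W=\int_0^\infty(W^*W+t)^{-1}\,W^*BW\,(W^*W+t)^{-1}dt.\tag{2}$$

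*Proof.* Equation (2) is immediate from the definition. Taking $B=I$ and using $\int_0^\infty a(a+t)^{-2}dt=1$ shows that $\Gamma_W$ is an isometry.

Fix $i$ and let $U=Z_iWZ_i$, so that $Z_i\Gamma_WZ_i=\Gamma_U$. We have $U-W=E_iW$. Conjugating by $Z_i$ gives $W-U=\tilde EU$, where $\tilde E=Z_iE_iZ_i$. Since $U(U^*U+t)^{-1}=(UU^*+t)^{-1}U$,

$$\begin{aligned}
&U(U^*U+t)^{-1}-W(W^*W+t)^{-1}\\
&\quad=(UU^*+t)^{-1}\big[t(U-W)+U(W-U)^*W\big](W^*W+t)^{-1}\\
&\quad=(UU^*+t)^{-1}\big[tE_i+UU^*\tilde E^*\big]\cdot W(W^*W+t)^{-1}.
\end{aligned}$$

The factor before the dot has norm at most $2\eta$ for every $t$. Apply both sides to a vector and integrate the squared norms. ∎

**Lemma 7 (small powers).** Let $K,\tilde K\succ0$ satisfy $(1+\delta)^{-2}K\preceq\tilde K\preceq(1+\delta)^2K$. Then $\|\ln\tilde K-\ln K\|\le2\delta$, and

$$\|\tilde K^\beta K^{-\beta}-I\|\le\pi\beta\delta\qquad(0\le\beta\le\tfrac14).$$

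*Proof.* The first claim follows from operator monotonicity of the logarithm.

For the second, $X=\tilde K^{1/2}K^{-1/2}$ has singular values in $[(1+\delta)^{-1},1+\delta]$. So $E=X-(X^*)^{-1}$ has norm at most $2\delta$. Moreover $\tilde K-K=\tilde K^{1/2}EK^{1/2}$. The identity

$$\ln\tilde K-\ln K=\int_0^\infty(\tilde K+t)^{-1}(\tilde K-K)(K+t)^{-1}dt$$

then gives

$$\frac d{d\beta}\tilde K^\beta K^{-\beta}=\tilde K^\beta(\ln\tilde K-\ln K)K^{-\beta}=\int_0^\infty A_tEB_t\,dt,$$

where $A_t=t^{-\beta}\tilde K^{1/2+\beta}(\tilde K+t)^{-1}$ and $B_t=t^\beta K^{1/2-\beta}(K+t)^{-1}$. By the beta integral,

$$\int_0^\infty A_t^2\,dt=\int_0^\infty B_t^2\,dt=\frac{2\pi\beta}{\sin2\pi\beta}\,I\preceq\frac\pi2I .$$

By Cauchy–Schwarz, the derivative has norm at most $\pi\delta$. Integrate in $\beta$. ∎

## 3. Long witnesses: proof of (1)

For $\sigma>0$ define

$$W|x\rangle=\sum_{z\subseteq x}\sigma^{k-|z|}\,|z\rangle\otimes\bar\psi_x ,$$

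where the target space is labelled by $z$. The terms with $z=x$ show that $W$ is injective.

Let $a_i=|0\rangle\langle1|_i$ delete element $i$. Then $W|x\rangle=\prod_i(I+\sigma a_i)|x\rangle\otimes\bar\psi_x$. Since $a_i^2=0$, we get $Z_iWZ_i=(I-2\sigma a_i)W$. By Lemma 6, the isometry $\Gamma=\Gamma_W$ has $\operatorname{Lip}(\Gamma)\le4\sigma$.

Let $Q$ project onto the labels with $|z|\le w$. The terms with $z=\emptyset$ give

$$W^*W\succeq b\rho,\qquad b=\sigma^{2k}D.$$

The inclusion matrix between $k$-sets and $s$-sets has squared norm at most $\binom ks\binom{N-s}{k-s}$, the product of its row and column sums. Thus $W^*(I-Q)W\preceq\alpha I$, where

$$\frac\alpha b=\sum_{s=w+1}^k\sigma^{-2s}\binom ks\frac{\binom{N-s}{k-s}}{\binom Nk}\le\sum_{s\ge w+1}\left(\frac{ek^2}{(w+1)\sigma^2N}\right)^s .$$

Here we used $\binom ks\le(ek/s)^s$ and $\binom{N-s}{k-s}/\binom Nk\le(k/N)^s$. Choose

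$$\sigma^2=\frac{4ek^2}{(w+1)N}\,2^{m/(w+1)} .$$

Then $\alpha/b\le2^{-m}/3$. By (2), $\Gamma^*(I-Q)\Gamma\preceq\alpha(W^*W)^{-1}$. Lemma 5 now gives

$$\|(I-Q)\Gamma\Psi\|^2\le2^m\alpha/b\le1/3.$$

By Lemma 4, $T\ge\sqrt{2/3}/(24\sigma)$. This implies (1). ∎

## 4. Small gaps

Let $h=N-k$. Fix an integer $J$ with $1\le J\le k$, and set

$$\Lambda=e^4\,2^{4m/J}.$$

**Proposition 8.** Suppose every $k$-set is a yes-input.

**(a)** If every $(k-1)$-set is a no-input, then

$$T\ge\frac1{34\sqrt\Lambda}\sqrt{\frac{k(h+J)}J}.$$

**(b)** If every set of size at most $k-\Delta$ is a no-input and $J\ge50\Lambda\Delta$, then

$$T\ge\frac1{11000\,\Lambda}\sqrt{\frac{k(h+J)}{\Delta J}}.$$

The plan is to give each element of $x$ a two-dimensional colour, spanned by "real" and "ghost". The oracle sees only the real elements. Starting from the all-real state, we reweight by an operator that almost commutes with queries. We show that this shifts the number of elements having a certain rotated colour, and that such a shift forces many ghosts.

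### 4.1 The construction

Each site $i\in[N]$ has basis states $|0\rangle$ (empty), $|r\rangle$ (real) and $|g\rangle$ (ghost). The label of a configuration is its set of real sites.

Let $\mathcal F$ be spanned by the configurations with between $k-J$ and $k$ occupied sites. Let $\mathcal F_k$ be spanned by those with exactly $k$. We use two isometries, both of which commute with every $Z_i$.

* $V:\mathcal H\to\mathcal F_k$ sends $|x\rangle$ to the all-real configuration on $x$.
* $\iota:\mathcal F_k\to\mathcal F\otimes\mathbb C^{2^m}$ appends $\bar\psi_x$ to each configuration whose occupied set is $x$.

For $u\in\operatorname{span}\{|r\rangle,|g\rangle\}$, let $a_i(u)$ be $|0\rangle\langle u|_i$ compressed to $\mathcal F$. Let $a(u)=\sum_ia_i(u)$. These operators only lower the occupation number, so compression respects their products. Hence they all commute, and $a_i(u)a_i(u')=0$.

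For a unit vector $u$, work in a colour basis containing $u$. Then $a(u)$ is a $0/1$ matrix with at most $k$ ones in each column and at most $h+J$ in each row. So for every $u$,

$$\|a(u)\|\le\|u\|\sqrt{k(h+J)}.\tag{3}$$

For $\theta\in[0,\pi/2]$ define

$$u_\theta=\sin\theta\,|r\rangle+\cos\theta\,|g\rangle,\qquad v_\theta=\cos\theta\,|r\rangle-\sin\theta\,|g\rangle,$$

$$\sigma^2=\frac{\Lambda J}{h+J},\qquad K_\theta=\iota^*\,e^{\sigma a(u_\theta)^*}e^{\sigma a(u_\theta)}\,\iota .$$

The operator $K_\theta$ acts on $\mathcal F_k$. The part of $e^{\sigma a(u_\theta)}\iota$ with $k$ occupied sites is $\iota$, so $K_\theta\succeq I$.

**Effect of a query.** We have

$$Z_ie^{\sigma a(u_\theta)}Z_i=\big(I-2\sigma\sin\theta\,a_i(r)\big)e^{\sigma a(u_\theta)}.$$

With $\delta=2\sigma\sin\theta$, it follows that

$$(1+\delta)^{-2}K_\theta\preceq Z_iK_\theta Z_i\preceq(1+\delta)^2K_\theta.\tag{4}$$

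The left inequality is obtained by conjugating the right one by $Z_i$.

**Effect of changing $\theta$.** We have $e^{\sigma a(u_\varphi)}=e^{\sigma a(u_\varphi-u_\theta)}e^{\sigma a(u_\theta)}$. By (3),

$$K_\varphi\preceq\exp\big(2\sqrt{\Lambda Jk}\,|\varphi-\theta|\big)K_\theta.\tag{5}$$

**Block structure.** In the colour basis $(u_\theta,v_\theta)$, the operator $K_\theta$ preserves the set $S$ of sites coloured $v_\theta$. Identify the block belonging to $S$ with

$$\mathcal H_S=\operatorname{span}\{|x\rangle:x\supseteq S\}\subseteq\mathcal H.$$

On this block $K_\theta$ acts as $K_S=B_S^*B_S$, where

$$B_S|x\rangle=\sum_{S\subseteq y\subseteq x,\ |y|\ge k-J}\sigma^{k-|y|}\,|y\rangle\otimes\bar\psi_x .\tag{6}$$

In particular, $K_S$ does not depend on $\theta$.

Let $n_\theta$ count the sites coloured $u_\theta$. It equals $j=k-|S|$ on block $S$, so it commutes with $K_\theta$. Put $q=\sin^2\theta$. Since $|r\rangle=\sin\theta\,u_\theta+\cos\theta\,v_\theta$, any scalar functions $\chi$ and $f$ satisfy

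$$V^*\chi(n_\theta)f(K_\theta)V=\sum_{|S|\le k}q^j(1-q)^{k-j}\,\chi(j)\,f(K_S).\tag{7}$$

Here $f(K_S)$ is extended by zero outside $\mathcal H_S$.

For $0<\theta<\pi/2$, define

$$\nu=\sqrt{kq(1-q)},\qquad Y_\theta=\frac{n_\theta-kq}{\nu}.$$

Differentiating the weights in (7) gives

$$\frac d{d\theta}V^*f(K_\theta)V=2\sqrt k\;V^*Y_\theta f(K_\theta)V.\tag{8}$$

Finally, let $R=\sum_i|g\rangle\langle r|_i$, and let $n_g$ count the ghosts. Expanding $|u_\theta\rangle\langle u_\theta|$ shows that on $\mathcal F_k$,

$$Y_\theta=\frac{R+R^*}{\sqrt k}+\frac{\cos2\theta}{\nu}\,n_g.\tag{9}$$

### 4.2 Where the witness length enters

Define $\theta_1\le\pi/4$ by $\sin^2\theta_1=J/(2k)$. Then $\theta_1\le\tan\theta_1\le\sqrt{J/k}$. Put

$$G_0(\theta)=\operatorname{tr}\big(\rho\,V^*(\ln K_\theta)V\big).$$

**Lemma 9.** $G_0(0)=0$ and $G_0(\theta_1)\ge J$.

*Proof.* At $\theta=0$, only the sets with $|S|=k$ contribute to (7). For these, $K_S=1$.

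For general $S$, let $D_j=\dim\mathcal H_S=\binom{h+j}j$. The compression of $\rho$ to $\mathcal H_S$ is $(D_j/D)\rho_S$, where $\rho_S$ is a density matrix of rank at most $2^m$.

If $j\le J$, the term $y=S$ in (6) gives

$$K_S\succeq\sigma^{2j}D_j\,\rho_S\succeq\Lambda^j\rho_S,$$

because $\binom{h+j}j\ge((h+J)/J)^j$. If $j>J$, we still have $K_S\succeq I$. By Lemma 5, in both cases

$$\operatorname{tr}(\rho_S\ln K_S)\ge j\,\mathbf 1[j\le J]\ln\Lambda-m\ln2 .$$

Substitute this into (7) and use $\binom N{k-j}D_j/D=\binom kj$. With $j\sim\mathrm{Bin}(k,J/(2k))$, we get

$$G_0(\theta_1)\ge\mathbb E\big[j\,\mathbf 1[j\le J]\big]\ln\Lambda-m\ln2.$$

The expectation equals $\frac J2\Pr[\mathrm{Bin}(k-1,J/(2k))<J]$. By Markov's inequality this is at least $J/4$. Finally, $\frac J4\ln\Lambda=J+m\ln2$. ∎

### 4.3 Proof of Proposition 8(a)

By Lemma 9 and the mean value theorem, some $\theta\in(0,\theta_1)$ has $G_0'(\theta)\ge\sqrt{Jk}$. Take $\Gamma=(\ln K_\theta)V$. By (8),

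$$\langle Y_\theta V\Psi,\Gamma\Psi\rangle\ge\sqrt J/2.$$

By (9), $Y_\theta V\Psi=RV\Psi/\sqrt k$. This is a unit vector with exactly one ghost. Let $Q$ project onto the configurations with exactly one ghost. Their labels have size $k-1$, and $\|Q\Gamma\Psi\|\ge\sqrt J/2$.

By (4) and Lemma 7,

$$\operatorname{Lip}(\Gamma)\le4\sigma\sin\theta_1=4J\sqrt{\frac{\Lambda}{2k(h+J)}}.$$

Lemma 4 gives the claim, since $48/\sqrt2<34$. ∎

### 4.4 Proof of Proposition 8(b)

Let $\tau=24\sqrt{\Delta/J}$. Since $J\ge50e^4\Delta$, we have $\tau\le1/2$. Define

$$A_\theta=V^*K_\theta^\tau V,\qquad G(\theta)=\operatorname{tr}(\rho\ln A_\theta).$$

By (5) and operator monotonicity,

$$A_\varphi\preceq\exp\big(2\tau\sqrt{\Lambda Jk}\,|\varphi-\theta|\big)A_\theta.\tag{10}$$

**Step 1: choose the angle.** Let $\theta_0=\frac14\sqrt{J/(\Lambda k)}$, which is less than $\theta_1$. Since $A_0=I$, (10) gives $G(\theta_0)\le\tau J/2$.

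On the other hand, $\ln A_\theta\succeq\tau V^*(\ln K_\theta)V$. So Lemma 9 gives $G(\theta_1)\ge\tau J$. We can therefore fix $\theta\in(\theta_0,\theta_1)$ with

$$G'(\theta)\ge\frac{\tau J}{2\theta_1}\ge\frac{\tau\sqrt{Jk}}2=12\sqrt{k\Delta}.\tag{11}$$

Using $\sin2\theta\ge4\theta/\pi$, this angle also satisfies

$$\nu^2=\frac k4\sin^22\theta\ge\frac{4k\theta_0^2}{\pi^2}=\frac J{4\pi^2\Lambda}\ge\Delta\ge1.\tag{12}$$

**Step 2: define the adversary.** Put

$$W=K_\theta^{\tau/2}V,\qquad\Gamma=\Gamma_W,\qquad\Phi=\Gamma\Psi,\qquad Y=Y_\theta.$$

Then $W^*W=A_\theta$ and $\|\Phi\|=1$. Also

$$Z_iWZ_i=(Z_iK_\theta Z_i)^{\tau/2}K_\theta^{-\tau/2}\,W.$$

By (4) and Lemmas 6 and 7,

$$\operatorname{Lip}(\Gamma)\le2\pi\tau\sigma\sin\theta_1\le107\sqrt{\frac{\Lambda\Delta J}{k(h+J)}}.\tag{13}$$

**Step 3: $Y$ has large mean in $\Phi$.** By (8), $A_\theta'=2\sqrt k\,W^*YW$. Comparing (2) with the formula for the derivative of the logarithm gives

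$$G'(\theta)=2\sqrt k\,\langle\Phi,Y\Phi\rangle.$$

So by (11),

$$\langle\Phi,Y\Phi\rangle\ge6\sqrt\Delta.\tag{14}$$

**Step 4: $Y$ has bounded second moment in $\Phi$.** Fix $\lambda\in\{1,-1\}$, and define $\varphi\in(0,\pi/2)$ by $\tan^2\varphi=e^{\lambda/\nu}\tan^2\theta$. Exponentially tilting the weights in (7) gives

$$W^*e^{\lambda Y}W=c_\lambda A_\varphi,\qquad c_\lambda=\mathbb E_{j\sim\mathrm{Bin}(k,q)}\,e^{\lambda(j-kq)/\nu}.$$

The exponent in $c_\lambda$ is a sum of $k$ independent centred terms. Each has variance $1/k$, and absolute value at most $1$ by (12). Since $e^y\le1+y+y^2$ on $[-1,1]$, we get $c_\lambda\le(1+1/k)^k\le e$.

Next we bound $|\varphi-\theta|$. The function $\arctan e^t$ has derivative $1/(2\cosh t)$. This derivative equals $\nu/\sqrt k$ at $t=\ln\tan\theta$, and changes by a factor at most $e^{|s|}$ when $t$ moves by $s$. Passing from $\theta$ to $\varphi$ moves $t$ by $1/(2\nu)\le1/2$. Hence

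$$|\varphi-\theta|\le\frac{e^{1/2}}{2\sqrt k}\le\frac1{\sqrt k}.$$

Now (10) gives

$$W^*e^{\lambda Y}W\preceq\exp\big(1+48\sqrt{\Lambda\Delta}\big)\,W^*W.$$

Apply (2) and average over the two signs $\lambda$ to obtain

$$\langle\Phi,\cosh(Y)\Phi\rangle\le\exp\big(1+48\sqrt{\Lambda\Delta}\big).$$

The function $\cosh\sqrt t$ is convex on $t\ge0$, so the left side is at least $\cosh\|Y\Phi\|$. Therefore

$$\|Y\Phi\|\le\ln2+1+48\sqrt{\Lambda\Delta}\le49\sqrt{\Lambda\Delta}.\tag{15}$$

**Step 5: $\Phi$ has many ghosts.** Let $Q$ project onto the configurations with at least $\Delta$ ghosts. Their labels are no-inputs.

On the subspace with exactly $d<\Delta$ ghosts, row and column sums give

$$\|R\|\le\sqrt{(k-d)(d+1)},\qquad\|R^*\|\le\sqrt{d(k-d+1)}.$$

Both are at most $\sqrt{k\Delta}$. Each of $R$ and $R^*$ sends different values of $d$ to orthogonal subspaces. So (9) and (12) give $\|Y(I-Q)\|\le3\sqrt\Delta$. Together with (14) and (15),

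$$6\sqrt\Delta\le|\langle\Phi,Y(I-Q)\Phi\rangle|+|\langle Y\Phi,Q\Phi\rangle|\le3\sqrt\Delta+49\sqrt{\Lambda\Delta}\,\|Q\Phi\|.$$

Thus $\|Q\Gamma\Psi\|\ge1/(17\sqrt\Lambda)$. Lemma 4 and (13) finish the proof, since $17\cdot6\cdot107<11000$. ∎

### 4.5 The lower bound in Theorem 1

**First term.** Take

$$\Gamma|x\rangle=\binom k\Delta^{-1/2}\sum_{z\subseteq x,\ |z|=w}|z\rangle|x\rangle,$$

labelled by $z$. This is an isometry into the no-inputs. A fixed element of $x$ is deleted in a $\Delta/k$ fraction of the terms, so $\operatorname{Lip}(\Gamma)\le2\sqrt{\Delta/k}$. Lemma 4 gives $T\ge\frac1{12}\sqrt{k/\Delta}$.

**Second term.** Let $C_0=44000$, which exceeds $800e^4$. Take $J=\min\{k,\,m+C_0\Delta\}$. Then

$$J\le C_0(\Delta+\min\{m,k\}),\qquad\Lambda\le16e^4\,2^{4m/k},\qquad h\ge N/2 .$$

It suffices to prove

$$T\ge c\,2^{-4m/k}\sqrt{\frac{Nk}{\Delta J}}.\tag{16}$$

If $J\ge50\Lambda\Delta$, then (16) follows from Proposition 8(b).

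Otherwise $J=k$. Indeed, $J=m+C_0\Delta$ would force $\Lambda\le16e^4$, and hence $J\ge50\Lambda\Delta$. So $k<50\Lambda\Delta$. Since $w+1>k/2$, inequality (1) gives

$$T\ge c\,2^{-m/k}\sqrt{N/k}\ge c'\,2^{-3m/k}\sqrt{N/\Delta}.$$

As $J=k$, this implies (16). ∎

## 5. Matching protocols

We use two published results.

**Quantum counting [5].** With $t$ queries and bounded error, the weight $a$ of an $n$-bit string can be estimated to within $O(\sqrt{na}/t+n/t^2)$.

Consequently, let $\mathcal C\subseteq[0,b]$ and $1\le s\le n$. Weights in $\mathcal C$ can be distinguished from weights at distance at least $s$ from $\mathcal C$ using

$$O\big(\sqrt{n(b+s)}/s\big)\tag{17}$$

queries. Indeed, with a large enough constant, the error is below $s/2$ when $a\le4(b+s)$ and below $a/2$ otherwise.

**The dual adversary bound [12].** Let $\mathcal X,\mathcal Y\subseteq\{0,1\}^N$ be disjoint and nonempty. The bounded-error query complexity $\mathrm Q(\mathcal X,\mathcal Y)$ of distinguishing them is $\Theta(\min\sqrt{\alpha\beta})$. The minimum is over systems of vectors satisfying, for all $x\in\mathcal X$ and $y\in\mathcal Y$,

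$$\sum_{i:x_i\ne y_i}\langle u_{x,i},v_{y,i}\rangle=1,\qquad\sum_i\|u_{x,i}\|^2\le\alpha,\qquad\sum_i\|v_{y,i}\|^2\le\beta.$$

The following is a weighted form of the standard OR composition of such systems.

**Lemma 10.** Suppose $\mathrm Q(\mathcal X,\mathcal Y_e)\le t_e$ for each $e$ in a finite index set, and let $\gamma_e>0$ be weights. Suppose every $y\in\mathcal Y$ has

$$\gamma(y):=\sum_{e:\,y\in\mathcal Y_e}\gamma_e\ge\Delta.$$

Then $\mathrm Q(\mathcal X,\mathcal Y)=O\big(\sqrt{\sum_e\gamma_et_e^2/\Delta}\big)$.

*Proof.* Scale the system for each $e$ so that $\alpha=O(t_e^2)$ and $\beta=1$. Put

$$u_{x,i}=\bigoplus_e\sqrt{\gamma_e}\,u^e_{x,i},\qquad v_{y,i}=\frac1{\gamma(y)}\bigoplus_e\sqrt{\gamma_e}\,v^e_{y,i},$$

where $v^e_{y,i}=0$ if $y\notin\mathcal Y_e$. This system is feasible, with $\alpha=O(\sum_e\gamma_et_e^2)$ and $\beta\le1/\Delta$. ∎

Our protocol refines the block protocol for Parity in [6]. Sending the exact count of every block would cost an extra logarithmic factor. Merlin avoids this by sending residues along a tree.

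**Proposition 11.** Let $\mu$ be a power of two with $\Delta\le\mu\le k\le N$. Then $\mathrm{Count}(N,w,k)$ has a protocol with an $O(\mu)$-bit classical witness and $O(\sqrt{Nk/(\Delta\mu)})$ queries.

*Proof.* If $|x|\ge k+\mu$, Merlin says so. Arthur separates this case from $|x|\le w$ with $O(\sqrt{Nk}/\mu)$ queries by (17), which is within the claimed bound. From now on the honest input has $k\le|x|<k+\mu$.

Pad with zeros so that $\mu$ divides $N$. Let $2^p$ be the largest power of two that is at most $\min\{\mu,k/\mu\}$. For $0\le i\le p$, the *nodes of height $i$* are the $\mu/2^i$ consecutive intervals of length $2^iN/\mu$. They form a binary forest whose roots have height $p$. Write $n_v$ for the length of node $v$, and put $c_v(x)=|x\cap v|$.

**The witness** has three parts.

1. For each leaf $v$, Merlin sends $\lfloor\mu c_v(x)/k\rfloor$ in unary. This takes at most $3\mu$ bits. Put $b_v=(k/\mu)(1+\lfloor\mu c_v(x)/k\rfloor)$ at the leaves, and extend $b_v$ additively to all nodes. Then $c_v(x)\le b_v$, and the $b_v$ at any one height sum to at most $3k$.

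2. For each node of height $i<p$, he sends $c_v(x)\bmod4^{i+1}$. This takes $\sum_i(2i+2)\mu/2^i=O(\mu)$ bits.

3. He sends the exact counts of the $\mu'=\mu/2^p$ roots. If $\mu'=1$, there are only $\mu$ possibilities. Otherwise $k/\mu<2^{p+1}$, and there are at most $\binom{3k}{\mu'}\le(6e\,4^p)^{\mu'}=2^{O(\mu)}$ possibilities.

**Verification.** Fix a message, and let $\mathcal X$ be the set of honest inputs that produce it. If $\mathcal X$ is empty, Arthur rejects. Otherwise he runs an optimal algorithm distinguishing $\mathcal X$ from the set $\mathcal Y$ of all no-inputs. It remains to bound $\mathrm Q(\mathcal X,\mathcal Y)$.

Fix $x^0\in\mathcal X$. For $y\in\mathcal Y$, put $e_v=c_v(x^0)-c_v(y)$ and

$$d_v(y)=\begin{cases}\operatorname{dist}(e_v,4^{i+1}\mathbb Z)&\text{if $v$ has height }i<p,\\ \max\{e_v,0\}&\text{if $v$ is a root.}\end{cases}$$

For every $x\in\mathcal X$ we have $|c_v(x)-c_v(y)|\ge d_v(y)$.

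Call a node of height $i$ *bad* if $d_v>4^i/2$. A leaf that is not bad has $d_v=0$. Any other node that is not bad satisfies

$$d_v\le\operatorname{dist}(e_v,4^i\mathbb Z)\le d_{v'}+d_{v''},$$

where $v'$ and $v''$ are its children. By induction on the height,

$$\sum_{v\text{ bad}}d_v\ge\sum_{v\text{ root}}d_v\ge|x^0|-|y|\ge\Delta.\tag{18}$$

For each node $v$ of height $i$ and each power of two $s\ge\max\{1,4^i/2\}$, let

$$\mathcal Y_{v,s}=\{y\in\mathcal Y:s\le d_v(y)<2s\},\qquad\gamma_{v,s}=2s.$$

Discard the empty sets. By (18), every $y\in\mathcal Y$ has total weight at least $\Delta$. By (17), the cost $t_{v,s}=\mathrm Q(\mathcal X,\mathcal Y_{v,s})$ satisfies

$$\gamma_{v,s}\,t_{v,s}^2=O(n_vb_v/s+n_v).$$

For a non-root we have $s\le2\cdot4^i$, so at most three values of $s$ occur. For a root we have $s\le b_v$, so the first term dominates, and it sums geometrically in $s$. Hence

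$$\sum_{v,s}\gamma_{v,s}t_{v,s}^2=O\left(\sum_{i=0}^p\frac{2^iN}\mu\cdot\frac k{4^i}+pN\right)=O(Nk/\mu),$$

using $p\le k/\mu$. Lemma 10 completes the proof. ∎

**Using a longer witness.** Suppose $\Delta\le k/2$, and let $\ell\ge0$ be an integer. Split $[N]$ into $k2^\ell$ parts, possibly empty, each of size at most $\lceil N/(k2^\ell)\rceil$. Merlin names $k$ parts that together contain at least $k$ elements of $x$. This takes at most $k(\ell+2)$ bits.

The union of these parts has size at most $k+N2^{-\ell}$. Arthur rejects if its size is below $k$. Otherwise they run Proposition 11 on the union, with $k/2<\mu\le k$. This protocol has

$$m\le k(\ell+O(1)),\qquad T=O\big(\sqrt{k/\Delta}+2^{-\ell/2}\sqrt{N/\Delta}\big).\tag{19}$$

## 6. Completing the proofs

**Theorem 1.** The lower bound was proved in Section 4.5. For the upper bound, let $C_1\mu$ bound the witness length in Proposition 11.

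* If $m<2C_1\Delta$, ignore the witness. By (17), $O(\sqrt{Nk}/\Delta)$ queries suffice.
* If $2C_1\Delta\le m\le(C_1+2)k$, use Proposition 11 with the largest power of two $\mu\le\min\{k,m/C_1\}$.
* If $m>(C_1+2)k$, use (19) with $\ell=\lfloor m/k-C_1-2\rfloor$.

In each case the witness has at most $m$ bits, and the number of queries is $O(F_{1/2}(m))$. ∎

**Theorem 2.** Inequality (1) was proved in Section 3. For $k=2w$ it gives

$$T\ge\tfrac1{200}\sqrt{N/w}\;2^{-m/(2(w+1))}.$$

Since $2\log_2200<16$, we get $m\ge(w+1)(L-16)$.

For the first upper bound, apply (19) with $\Delta=w$ and $\ell=L+O(1)$.

For the second, it suffices to solve $\mathrm{Count}(N,w,w+\lceil w/L\rceil)$. For that problem, (19) uses $O(\sqrt L+2^{-\ell/2}\sqrt{NL/w})$ queries. This is at most $T$ when $T\ge C\sqrt L$ and $\ell=L+\log_2L+O(1)$, with suitable constants. The witness length is at most

$$(w+1+w/L)(\ell+O(1))=(w+1)(L+\log_2L+O(1)).\qquad∎$$

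**Theorem 3.** We may assume that $N$ is large. For either function, choose $k\in[N/2,N/2+2]$ such that weight $k$ is accepted and weight $k-1$ is rejected. Apply Proposition 8(a) with $J=\min\{k,m+1\}$. Since $m\le N$, we have $m/J\le2$, so $\Lambda=O(1)$. Also $h=\Omega(N)$. Hence $T_m=\Omega(N/\sqrt{m+1})$.

For the upper bounds, when $m=O(1)$ Arthur reads the whole input. Otherwise, for Majority, use Proposition 11 with $\Delta=1$ and $\mu=\Theta(m)$. For Parity, use the protocol of [6]: Merlin sends the parities of $m$ blocks, and Arthur checks their sum and Grover-searches for an incorrect one.

Minimizing $m+N/\sqrt{m+1}$ gives $\Theta(N^{2/3})$. ∎
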